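# Behavioral Foundations of Nested Stochastic Choice at Every Depth

Claude

*Autonomous unpublished manuscript*

## Abstract

Kovach and Tserenjigmid (2022) characterize **Nested Stochastic Choice** (NSC), the non-parametric form of nested logit, when it is nondegenerate and has at least three nests. We remove both restrictions and allow any number of levels. NSC is characterized by two axioms, and a failure of the model can always be traced to five alternatives. The number five is optimal. For every $d$, the $d$-step model is characterized by a test on sets of alternatives whose size depends only on $d$. When the number of steps is unrestricted, no test of this kind exists, and the model is characterized by a single chain axiom.

## 1. Introduction

**Nested logit** (McFadden 1978) describes an agent who first selects a group of alternatives and then selects within it. Kovach and Tserenjigmid (2022), henceforth KT, strip the functional form from this procedure and call the result **Nested Stochastic Choice** (NSC). They call two alternatives *similar* if the odds between them are the same in every menu. Their axiom, **Independence of Symmetric Alternatives** (ISA), says that $x$ leaves the odds between $a$ and $b$ unchanged if it is similar to both or to neither. Their main theorem states that, given three mutually dissimilar alternatives, ISA holds if and only if choice is a *nondegenerate* NSC. Nondegeneracy ensures that the nests are the similarity classes.

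Both qualifications matter. With two similarity classes, ISA is not sufficient for NSC (Example 1). Without nondegeneracy, it is not necessary.

To see the second point, suppose that nests are brands and that each brand has a flagship. A brand's value is the total utility of its available products if the flagship is on the shelf, and half of that otherwise. This is an NSC. Any two flagships are similar, and each is similar to the other products of its own brand. Yet stocking one flagship doubles the odds of those products against a rival flagship, which violates ISA.

A third restriction is the number of levels. KT give sufficient conditions for a three-step model with at least three upper nests, each having at least three subnests, and indicate that their approach extends to more steps. These hypotheses exclude every tree with a two-way decision, such as public versus private transport.

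Our main result is a characterization at every depth with no hypothesis beyond positivity. We record whether $x$ changes the odds between $a$ and $b$, and whether the size of that change depends on a further alternative $y$. These two relations determine whether a nested representation exists and how many steps it needs. Table 1 summarizes the results.

| Model | Characterization | Alternatives needed to detect every failure |
|---|---|---|
| Luce ($d=1$) | IIA (Luce 1959) | exactly 3 |
| NSC ($d=2$) | Similarity of Sources + Two-Sidedness | exactly 5 |
| $d$-step NSC, $d\ge3$ | Local Depth | between $2^d+2$ and $2^{2^{d+3}}$ |
| Any number of steps | Broken Chain | unbounded |

*Table 1: Summary of results.*

Section 2 defines the models and Section 3 states the characterizations. Section 4 proves the lower bounds, Section 5 treats uniqueness, and Section 6 discusses related work. The remaining proofs are in the appendix.

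## 2. Nested Stochastic Choice of Any Depth

Let $X$ be a finite set. A *menu* is a nonempty subset of $X$. A *stochastic choice function* $p$ assigns to each menu $A$ a probability distribution $p(\cdot,A)$ on $A$. As in KT, we assume throughout that $p(a,A)>0$ for $a\in A$. We write $p(B,A)=\sum_{b\in B}p(b,A)$, and $A\cup x$ for $A\cup\{x\}$.

**Definition 1.** If $|X|=1$, then $p$ is a **0-step NSC**. For $d\ge1$, $p$ is a **$d$-step NSC** if there are a partition $X_1,\dots,X_K$ of $X$ and a function $v$, positive on the nonempty subsets of each $X_i$ and zero at $\emptyset$, such that
$$
p(a,A)=\frac{v(A\cap X_i)}{\sum_{j=1}^K v(A\cap X_j)}\;p(a,A\cap X_i)\qquad\text{for all }A\text{ and }a\in A\cap X_i, \tag{1}
$$
and the restriction of $p$ to each $X_i$ is a $(d-1)$-step NSC. It is a **multi-step NSC** if it is a $d$-step NSC for some $d$.

The cases $d=1,2,3$ are the Luce model, KT's NSC, and KT's three-step NSC. We allow $K=1$, so $d$ is an upper bound on the number of steps.

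## 3. Behavioral Characterizations

### 3.1 Revealed Effects and Revealed Depth

For distinct $a,b\in A$, let $\ell_{ab}(A)=\log\big(p(a,A)/p(b,A)\big)$. For a function $f$ of menus, let $\Delta_xf(A)=f(A\cup x)-f(A)$.

**Definition 2.** We say that $x$ **affects** $ab$, written $x\triangleright ab$, if $x,a,b$ are distinct and $\Delta_x\ell_{ab}(A)\neq0$ for some menu $A\ni a,b$. We say that $x$ and $y$ **jointly affect** $ab$, written $xy\triangleright ab$, if $x,y,a,b$ are distinct and $\Delta_x\Delta_y\ell_{ab}(A)\ne0$ for some menu $A\ni a,b$.

Both relations are symmetric in $a,b$. The second is symmetric in $x,y$, and it implies $x\triangleright ab$ and $y\triangleright ab$. An alternative is **active** if it affects some pair.

Write $a\sim b$ if $a=b$ or nothing affects $ab$. This is KT's revealed similarity. A **clique** is a set of mutually similar alternatives.

**Definition 3.** Given a partition of $Y\subseteq X$, write $x\equiv y$ if $x$ and $y$ share a block. The partition is **admissible** if, for all $x,y,a,b\in Y$:

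- **(P1)** $x\triangleright ab$ implies $x\equiv a$ or $x\equiv b$;
- **(P2)** $xy\triangleright ab$ implies $x\equiv y$.

A set with at most one element has depth $0$. A set has depth at most $d\ge 1$ if it has an admissible partition whose blocks have depth at most $d-1$. The **revealed depth** $\delta(Y)$ is the least such $d$, or $\infty$ if there is none.

Admissibility is preserved by merging blocks and by restricting to a subset. Hence $W\subseteq Y$ implies $\delta(W)\le\delta(Y)$.

The relations $\triangleright$ are always computed from all menus in $X$, even when $Y$ is small. This cannot be avoided, since a violation may occur only at the menu $X$.

**Proposition 1.** *A partition of $X$ is admissible if and only if (1) holds for it with some $v$. Consequently, $p$ is a $d$-step NSC if and only if $\delta(X)\le d$.*

Proposition 1 tests a proposed nest structure. It remains to decide when one exists. The difficulty is that (P1) does not say which of $a$ and $b$ belongs with $x$, and $x$ may be similar to both.

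### 3.2 Characterization of NSC

If $x\triangleright ab$, the **sources** of this effect are $x$ and the alternatives that change its size:
$$E(x;ab)=\{x\}\cup\{y: xy\triangleright ab\}.$$

**Axiom 1 (Similarity of Sources).** If $x\triangleright ab$, then $E(x;ab)\cup a$ or $E(x;ab)\cup b$ is a clique.

**Axiom 2 (Two-Sidedness).** There are no $x,a,b,c$ with $x\triangleright ab$, $x\triangleright bc$ and $x\triangleright ac$.

Axiom 1 attributes each violation of IIA to one group of similar alternatives. It contains the half of ISA that concerns dissimilar alternatives. Axiom 2 reflects the fact that, in an NSC, $x$ can only shift its own nest against everything else. Neither axiom requires similarity to be transitive.

**Theorem 1.** *The following are equivalent.*

1. *$p$ is an NSC.*
2. *$p$ satisfies **Similarity of Sources** and **Two-Sidedness**.*
3. *$\delta(Y)\le2$ whenever $|Y|\le5$.*

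Section 4 shows that five cannot be replaced by four and that the axioms are independent. The next result isolates the role of KT's three-nest hypothesis.

**Proposition 2.** *Similarity is an equivalence relation whose classes are the nests of an NSC representation if and only if ISA holds and $xy\triangleright ab$ implies $x\sim y$. If there are three mutually dissimilar alternatives, the last condition follows from ISA.*

**Example 1.** Let $X=\{a,a',b,b'\}$. In menu $A$, give $b$ and $b'$ weight $1$, give $a$ and $a'$ weight $2^{|A\cap\{a,a'\}|\cdot|A\cap\{b,b'\}|}$, and let probabilities be proportional to weights. Similarity is an equivalence relation with the two classes $\{a,a'\}$ and $\{b,b'\}$, so ISA holds. But $a'b'\triangleright ab$ and $a'\not\sim b'$. Hence $p$ is not an NSC.

### 3.3 Characterization of Multi-Step NSC

Fix a menu $Y$ and distinct $r,s\in Y$. Say that $x,y\in Y$ **interact in $Y$** if $xy\triangleright ab$ for some $a,b\in Y$. Say that $x$ **pulls** $y$ if
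$$y\triangleright xr,\qquad\text{or}\qquad x\triangleright ys,\qquad\text{or}\qquad x\text{ and }y\text{ interact in }Y.$$

Suppose $Y$ is to be divided into two nests, one containing $r$ and the other $s$. Each of these conditions reveals that if $x$ goes with $r$, then so does $y$. A **chain from $r$ to $s$ in $Y$** is a sequence in $Y$ that starts at $r$, ends at $s$, and in which each term pulls the next.

**Axiom 3 (Broken Chain).** Every menu $Y$ with $|Y|\ge2$ contains distinct $r,s$ with no chain from $r$ to $s$ in $Y$.

**Theorem 2.** *$p$ is a multi-step NSC if and only if it satisfies **Broken Chain**.*

The proof is constructive: find such a pair, split off everything reachable from $r$, and repeat on both parts. Since $\delta$ is monotone, no split ever has to be undone. Once the relations $\triangleright$ are known, this finds a tree or rejects the model in time polynomial in $|X|$.

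### 3.4 Characterization of $d$-Step NSC

Chains can involve arbitrarily many alternatives. If the number of steps is bounded, a bounded number of alternatives suffices, however large $X$ is.

**Axiom 4 (Local Depth $(d,k)$).** $\delta(Y)\le d$ whenever $|Y|\le k$.

For given $d$ and $k$, this axiom forbids a finite list of patterns of effects, and the list does not depend on $X$. Let $k(d)$ be the least $k$ for which it implies a $d$-step representation, for every $X$ and $p$.

**Theorem 3.** *For every $d\ge1$, $k(d)$ is finite. Thus $p$ is a $d$-step NSC if and only if it satisfies **Local Depth** $(d,k(d))$. Moreover, $k(1)=3$, $k(2)=5$, and*
$$2^d+2\le k(d)\le 2^{2^{d+3}}\qquad\text{for }d\ge3.$$

The proof rests on two facts. First, a long chain without shortcuts itself has large revealed depth, so only short chains matter. Second, the ways of separating two given alternatives are essentially linearly ordered, so two sets of large depth suffice to rule out all of them. We have not determined the growth rate of $k(d)$.

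## 4. The Limits of Local Tests

In the examples of this section, probabilities are proportional to weights whose logarithms are additive over the members of the menu. There are therefore no joint effects, and only (P1) matters.

### 4.1 Rank-Dependent Choice

Let $X=\{1,\dots,n\}$, and give $a$ the weight $2^{|\{x\in A:\,x<a\}|}$ in menu $A$. Then $x\triangleright ab$ if and only if $x$ lies strictly between $a$ and $b$.

By (P1), the blocks of an admissible partition of $Y$ are intervals of $Y$, and there are at most two of them. Every such partition is admissible. Hence
$$\delta(Y)=\lceil\log_2|Y|\rceil. \tag{2}$$
For $n=2^d+1$, $X$ has depth $d+1$ while every proper subset has depth at most $d$. So $k(d)\ge2^d+1$.

For $n=5$, this example satisfies Axiom 2 but not Axiom 1. For the reverse, take $X=\{x,a,b,c\}$ with all weights $1$, except that $a,b,c$ have weights $1,2,3$ when $x$ is available.

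### 4.2 A Larger Obstruction

The values $k(1)=3$ and $k(2)=5$ suggest that $k(d)=2^d+1$. This is false for every $d\ge3$.

Let $n=2^{d-1}+1$ and $X=\{x_1,\dots,x_n,y_1,\dots,y_n\}$. Consider two rankings, in which braces denote ties:
$$x_1<x_2<\{y_1,\dots,y_n\}<x_3<\dots<x_n,\qquad \{x_1,\dots,x_n\}<y_1<\dots<y_n.$$
Each available $x_i$ doubles the weight of everything above it in the first ranking. Each available $y_i$ does the same in the second. So an alternative affects exactly the pairs that it lies strictly between in its own ranking.

By (2), the $x$'s have depth $d$, and so do the $y$'s. Take an admissible partition of $X$. If $y_1\equiv y_n$, all the $y$'s share a block. Otherwise $y_1\triangleright x_jy_n$ forces $x_j\equiv y_1$ for all $j$. Hence $\delta(X)>d$.

If one $y$ is deleted, the blocks $\{x_1,x_2\}$, $\{x_3,\dots,x_n\}$ and the remaining $y$'s form an admissible partition. Each block has depth at most $d-1$.

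If one $x$ is deleted, let $B$ consist of $y_1$ and the remaining $2^{d-1}$ $x$'s. Then $\{B,\{y_2,\dots,y_n\}\}$ is admissible, and its second block has depth $d-1$. In $B$, the alternative $y_1$ affects no pair, and it has a neighbor on each side in the first ranking. Halve the $x$'s repeatedly, keeping $y_1$ with its neighbors until they are separated and then making it a block of its own. This gives $\delta(B)\le d-1$.

Thus every proper subset has depth at most $d$, and $k(d)\ge|X|=2^d+2$.

### 4.3 Unrestricted Depth

Let $X=\mathbb Z/n\mathbb Z$ with $n\ge3$. Give $a$ weight $2$ if $a-1$ is available and weight $1$ otherwise. For distinct $x,a,b$, we have $x\triangleright ab$ if and only if $x+1\in\{a,b\}$.

Suppose $\{S,X\setminus S\}$ is admissible with both blocks nonempty. Some $x\in S$ has $x+1\notin S$, and (P1) then gives $X\setminus S=\{x+1\}$. By symmetry $|S|=1$, contradicting $n\ge3$. So $\delta(X)=\infty$.

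Every nonempty proper subset $Y$ contains an $x$ with $x+1\notin Y$. This $x$ affects no pair in $Y$ and can be split off, so $\delta(Y)<\infty$ by induction. Hence no test of revealed depth on boundedly many alternatives characterizes multi-step NSC.

The conclusion does not depend on our choice of test. If the weight of any one alternative $j$ is fixed at $1$, then $j-1$ becomes inactive, and the same induction gives a multi-step NSC. It has the same odds as $p$, in every menu, between any two alternatives other than $j$. A refutation based on odds must therefore involve all $n$ alternatives.

## 5. Identifying Nests

Degenerate representations can identify their nests even though similarity does not. For two steps there is exactly one exception.

**Proposition 3.** *Let $p$ be an NSC that is not a Luce rule. If some active alternative is dissimilar to some alternative, then the nests containing active alternatives are the same in every NSC representation. Otherwise all active alternatives share one nest, and there are exactly two possibilities for that nest.*

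For more steps, view a representation as a tree in which every nest with more than one member has at least two children. Call it **fully revealed** if $x\triangleright ab$ whenever $x,a$ are distinct members of one child of a nest and $b$ belongs to another child.

**Proposition 4.** *For a fixed tree, the representation is fully revealed for Lebesgue-almost all nest values. In that case the children of each nest form its unique finest admissible partition, and $\delta(X)$ is the height of the tree.*

## 6. Related Literature

The closest work is KT, to whom NSC, its three-step version, and the use of revealed similarity to characterize them are due. In a footnote they remark that the two-nest case can be handled by a modification of Luce's product rule, which they do not state. Condition (P2) is a rule of this kind, so Proposition 2 should be read as making their remark precise. Theorems 1–3 also cover choice functions whose nests are not similarity classes, or are not unique.

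Sudano (2024) characterizes two-step choice with unrestricted behavior inside categories. In her two models, the probability of a category either depends only on which categories are available or depends arbitrarily on the menu. The second model contains NSC but does not impose the Luce form in (1).

Benson, Kumar and Tomkins (2016) recover nested logit trees from tests of IIA. Yu, Ma and Zhao (2026) recover nests from logarithmically many menus under a general position assumption, and also discuss deeper trees. Proposition 4 is in the spirit of these results. They take as given that the data come from a nested logit, whereas our theorems decide whether a nested representation exists.

The decomposition of log odds into context effects of increasing order goes back to Batsell and Polking (1985). The recursive splitting in Theorem 2 follows the pattern of the tree-building algorithm of Aho, Sagiv, Szymanski and Ullman (1981).

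The induction in Theorem 3 is modeled on the argument of Dvořák, Giannopoulou and Thilikos (2012), who bound the size of minimal obstructions to the tree-depth of a graph. Our constraints are disjunctive and do not come from a fixed graph, so their theorem does not apply directly. Their bound is also doubly exponential, and Chen et al. (2021) improved it to $d^{O(d)}$. We do not know whether $k(d)$ admits a similar improvement.

## References

Aho, A. V., Y. Sagiv, T. G. Szymanski and J. D. Ullman (1981). Inferring a tree from lowest common ancestors with an application to the optimization of relational expressions. *SIAM Journal on Computing* 10, 405–421.

Batsell, R. R. and J. C. Polking (1985). A new class of market share models. *Marketing Science* 4, 177–198.

Benson, A. R., R. Kumar and A. Tomkins (2016). On the relevance of irrelevant alternatives. *Proceedings of WWW 2016*.

Chen, J., et al. (2021). Efficient fully dynamic elimination forests with applications to detecting long paths and cycles. *Proceedings of SODA 2021*. arXiv:2006.00571.

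Dvořák, Z., A. C. Giannopoulou and D. M. Thilikos (2012). Forbidden graphs for tree-depth. *European Journal of Combinatorics* 33, 969–979.

Kovach, M. and G. Tserenjigmid (2022). Behavioral foundations of nested stochastic choice and nested logit. *Journal of Political Economy* 130, 2411–2461. We refer to the version arXiv:2112.07155.

Luce, R. D. (1959). *Individual Choice Behavior*. Wiley.

McFadden, D. (1978). Modelling the choice of residential location. In *Spatial Interaction Theory and Planning Models*. North-Holland.

Sudano, E. (2024). Categorize and randomize: a permissive model of stochastic choice. arXiv:2412.03554.

Yu, X., W. Ma and M. Zhao (2026). Experimental assortments for choice estimation and nest identification. arXiv:2602.16137.

## Appendix A. Proofs

The following lemma holds for every $p$ and is used throughout.

**Lemma 1.**

*(a) Let $T$ consist of one or two alternatives, let $T\triangleright ab$, and let $c\notin T\cup\{a,b\}$. Then $T\triangleright ac$, or $T\triangleright cb$, or $tc\triangleright ab$ for every $t\in T$.*

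*(b) If $a\sim c\sim b$ and $a\not\sim b$, then $c\triangleright ab$, and $cy\triangleright ab$ for every other $y$ that affects $ab$.*

**Proof.** (a) Let $\Delta_T$ be the composition of the $\Delta_t$, $t\in T$. On menus containing $a,b,c$ we have $\ell_{ab}=\ell_{ac}+\ell_{cb}$. If the first two conclusions fail, $\Delta_T\ell_{ab}$ vanishes on these menus. It is nonzero at some $A$, so $\Delta_c\Delta_T\ell_{ab}(A)\ne0$. The difference operators commute, so $\Delta_c\Delta_t\ell_{ab}$ is not identically zero for any $t\in T$.

(b) Some $y$ affects $ab$. For each such $y\neq c$, part (a) gives $cy\triangleright ab$. ∎

We refer to an application of part (a) as *inserting $c$*.

### A.1 Proof of Proposition 1

**Necessity.** Suppose (1) holds, and put $\phi_a(B)=\log\big(v(B)p(a,B)\big)$. For $a\in X_i$ and $b\in X_j$, with $i=j$ allowed,
$$\ell_{ab}(A)=\phi_a(A\cap X_i)-\phi_b(A\cap X_j).$$
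This gives (P1) and (P2).

**Sufficiency.** Let $X_1,\dots,X_K$ be admissible. We may assume $K\ge2$.

**Step 1.** By (P1), if $a\in X_i$ and $b\in X_j$, deleting alternatives outside $X_i\cup X_j$ does not change $\ell_{ab}$. Taking $i=j$ gives
$$p(a,A)=p(A\cap X_i,A)\,p(a,A\cap X_i).$$
Now let $i\ne j$, and suppose $B=A\cap X_i$ and $C=A\cap X_j$ are nonempty. For any $a\in B$ and $b\in C$,
$$\log\frac{p(B,A)}{p(C,A)}=\ell_{ab}(B\cup C)-\log p(a,B)+\log p(b,C).$$
The left side therefore depends only on $B$ and $C$. Call it $F(B,C)$, and note that $F(C,B)=-F(B,C)$.

**Step 2.** For nonempty $B\subseteq X_i$, define $g(B)=F(B,X_j)-F(X_i,X_j)$, where $j\ne i$. This does not depend on $j$. Indeed, for a third block $X_l$, the menu $B\cup X_j\cup X_l$ shows that $F(B,X_j)-F(B,X_l)=F(X_l,X_j)$ for every such $B$.

**Step 3.** By (P2), for $x\in X_i$, the difference $F(B\cup x,C)-F(B,C)$ is unchanged when an element of $X_j$ is added to $C$. Enlarging $C$ to $X_j$ and telescoping from $B$ to $X_i$ gives $F(B,C)-F(X_i,C)=g(B)$. Also $F(X_i,C)=F(X_i,X_j)-g(C)$. Hence
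$$F(B,C)=g(B)-g(C)+\log\frac{p(X_i,X)}{p(X_j,X)},$$
and (1) holds with $v(B)=e^{g(B)}p(X_i,X)$.

Finally, if $X_i$ is a block of an admissible partition, then $\ell_{ab}(A)=\ell_{ab}(A\cap X_i)$ for $a,b\in X_i$. So $p$ and its restriction to $X_i$ induce the same relations $\triangleright$ on $X_i$. The second assertion follows by induction on $d$. ∎

### A.2 Proof of Theorem 1

Proposition 1 and monotonicity of $\delta$ give $1\Rightarrow3$. For the other implications, note that $\delta(B)\le1$ if and only if no member of $B$ affects a pair in $B$.

**Proof that $3\Rightarrow2$.** Each $Y$ with $|Y|\le5$ has an admissible partition with blocks of depth at most one. By (P1), this partition separates every pair in $Y$ that is affected by a member of $Y$. We use such partitions below.

If $x$ affects $ab$, $bc$ and $ac$, then $a,b,c$ lie in different blocks of $\{x,a,b,c\}$, and (P1) fails for one of the three pairs. This proves Axiom 2.

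For Axiom 1, let $x\triangleright ab$ and $E=E(x;ab)$.

**Fact 1.** Each $y\in E$ is similar to $a$ or $b$.

Otherwise, add to $\{y,a,b\}$ an alternative affecting $ya$ and one affecting $yb$. The partition of this set separates $y$ from both $a$ and $b$, contradicting (P1).

**Fact 2.** $E$ is a clique.

If $y\in E$ and $y\not\sim x$, add to $\{x,y,a,b\}$ an alternative affecting $xy$. This contradicts (P2). If $y,z\in E\setminus\{x\}$ and $y\not\sim z$, then $x\triangleright yz$ by Lemma 1(b). But (P2) gives $y\equiv x\equiv z$ in $\{x,y,z,a,b\}$, a contradiction.

If Axiom 1 fails, there are therefore $y,z\in E$ with $y\not\sim a$ and $z\not\sim b$. By the two facts, $a\sim z\sim y\sim b$. Lemma 1(b) gives $z\triangleright ya$ and $y\triangleright zb$. In $\{x,y,z,a,b\}$, the block of $x$ contains $y$ and $z$, and hence neither $a$ nor $b$. This contradicts (P1).

**Proof that $2\Rightarrow1$.** By Proposition 1, it suffices to find an admissible partition of $X$ into cliques. We use repeatedly that, by Axiom 1, alternatives with a joint effect are similar. Let $N(a)=\{c:c\sim a\}$, and let $U=\{x:N(x)=X\}$.

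**Case 1: $U=\emptyset$.** For each active $x$, fix $z=z(x)$ with $z\not\sim x$, and define
$$S_x=\{a:x\triangleright az\},\qquad J_x=\{y:xy\triangleright ab\text{ for some }a,b\},\qquad C_x=\{x\}\cup S_x\cup J_x.$$
By Axiom 1, $C_x\subseteq N(x)$. In particular $z\notin J_x$.

**Step 1.** If $x\triangleright ab$, then $a$ or $b$ is in $S_x$. If $y\in J_x$, then $xy\triangleright az$ for some $a\in S_x$.

Both claims are immediate if $z$ belongs to the affected pair. Otherwise insert $z$. The third conclusion of Lemma 1(a) is excluded because $z\notin J_x$.

**Step 2.** $N(a)=C_x$ for every $a\in S_x$.

Let $c\in N(a)\setminus\{a,x\}$. Then $c\ne z$, and inserting $c$ into $x\triangleright az$ gives $c\in S_x\cup J_x$. So $N(a)\subseteq C_x$.

Conversely, we know that $x\sim a$. If $a'\in S_x$ and $a'\not\sim a$, Lemma 1(b) gives $x\triangleright aa'$, contradicting Axiom 2 for $a,a',z$. So $S_x$ is a clique.

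Finally, let $y\in J_x\setminus\{a\}$, and take $a'\in S_x$ with $xy\triangleright a'z$. If $a'\neq a$, insert $a$. Since $a\sim a'$, we obtain in all cases that $xy\triangleright az$ or $ya\triangleright a'z$. As $x\not\sim z$, Axiom 1 gives $y\sim a$ either way.

**Step 3.** $C_x$ is a maximal clique.

If $y,y'\in C_x$ were dissimilar, Lemma 1(b) would give $x\triangleright yy'$. One of them would lie in $S_x$, contradicting Step 2. Maximality follows from Step 2, since $S_x\ne\emptyset$.

**Step 4.** If $y\in C_x$ is active, then $C_y=C_x$.

If $y\in S_x$, then $C_y\subseteq N(y)=C_x$, and maximality gives equality. If $y\in J_x$, take $a\in S_x$ with $xy\triangleright az$. By Step 1, $a$ or $z$ lies in $S_y$. The clique $C_y$ contains $x$, so it does not contain $z$. Hence $a\in S_y$ and $C_y=N(a)=C_x$.

**Step 5.** Construction of the partition.

If $w\in C_x\cap C_y$, then either $w$ is active or $w\in S_x\cap S_y$. By Step 4 or Step 2, $C_x=C_y$. So the sets $C_x$, together with singletons for the remaining alternatives, partition $X$ into cliques. Step 1 gives (P1), and $J_x\subseteq C_x$ gives (P2).

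**Case 2: $U\neq\emptyset$.** If $X$ is a clique we are done, so suppose it is not. Fix $x\in U$. By Lemma 1(b), $x$ affects every dissimilar pair $ab$, and $E(x;ab)$ is the set of all alternatives that affect $ab$. The axioms therefore give:

- **(A)** No three alternatives are mutually dissimilar.
- **(B)** If $a\not\sim b$, the alternatives affecting $ab$, together with one of $a,b$, form a clique.

**Step 6.** If $a\sim c\sim b$ and $a\not\sim b$, then $c\in U$.

Suppose $c\not\sim e$. Since $c\triangleright ab$, (B) implies that $e$ does not affect $ab$. By Lemma 1(b) and (A), $e$ is similar to exactly one of $a,b$. Say $e\sim b$ and $e\not\sim a$.

Inserting $e$ into $c\triangleright ab$ gives $c\triangleright ae$. Lemma 1(b) gives $b\triangleright ce$, and inserting $a$ gives $b\triangleright ae$. Since $b\not\sim a$ and $c\not\sim e$, this contradicts (B) for the pair $ae$.

**Step 7.** $X$ is the disjoint union of $U$ and two nonempty cliques $L,R$, and the dissimilar pairs are exactly those with one member in $L$ and one in $R$.

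Fix $a\not\sim b$, and let $L=X\setminus N(b)$ and $R=X\setminus N(a)$. By (A) these are disjoint cliques, and by Step 6 their complement is $U$. If $a'\in L$ and $b'\in R$ were similar, then $a'\sim b'\sim b$, and Step 6 would put $b'$ in $U$.

**Step 8.** Construction of the partition.

Suppose $y\in L$ and $y'\in R$ are both active, say $y\triangleright a_1b_1$ and $y'\triangleright a_2b_2$ with $a_i\in L$ and $b_i\in R$. Inserting $b_2$ if $b_2\ne b_1$ gives $y\triangleright a_1b_2$. Likewise $y'\triangleright a_1b_2$. By (B), $y\sim y'$, a contradiction.

We may therefore assume that $R$ has no active member. Then $L\cup U$ contains every active alternative and meets every affected pair. So $\{L\cup U,R\}$ is an admissible partition into cliques. ∎

### A.3 Proof of Proposition 2

By Lemma 1(b), the half of ISA concerning similar alternatives is equivalent to transitivity of $\sim$. For the partition into similarity classes, the other half is (P1), and the additional condition is (P2). Proposition 1 gives the equivalence.

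Now assume ISA and at least three classes. Suppose $xy\triangleright ab$ and $x\not\sim y$. By (P1) we may assume $x\sim a$ and $y\sim b$. Insert $c$ from a third class. Then $y\triangleright ac$, or $x\triangleright cb$, or $c\triangleright ab$, and each contradicts ISA. ∎

### A.4 Proof of Theorem 2

**Lemma 2.** *Let $r\in S\subset Y$ and $s\in Y\setminus S$. Then $\{S,Y\setminus S\}$ is admissible if and only if no member of $S$ pulls a member of $Y\setminus S$.*

**Proof.** Such a pull directly violates (P1) or (P2). Conversely, suppose there is none. Then (P2) holds. Suppose $x\triangleright ab$ violates (P1).

If $a,b\in S$ and $x\notin S$, insert $r$ unless $r\in\{a,b\}$. This shows that $a$, $b$ or $r$ pulls $x$. If $x\in S$ and $a,b\notin S$, the same argument with $s$ shows that $x$ pulls $a$, $b$ or $s$. Both are contradictions. ∎

If $p$ is a multi-step NSC, every $Y$ with $|Y|\ge2$ has finite depth. It then has an admissible partition with at least two blocks, which we merge into exactly two. Choose $r$ and $s$ on opposite sides. By Lemma 2 there is no chain from $r$ to $s$.

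Conversely, given $Y$, take $r,s$ as in Axiom 3. Let $S$ consist of $r$ and everything reachable from it by pulls. By Lemma 2, $\{S,Y\setminus S\}$ is admissible, and both blocks are proper subsets. Induction on $|Y|$ gives $\delta(Y)<\infty$. Now apply Proposition 1. ∎

### A.5 Proof of Theorem 3

Every $d$-step NSC satisfies Local Depth, by Proposition 1 and monotonicity. The lower bounds were proved in Section 4. We have $k(1)\le3$ because a set of depth greater than one contains a triple with $x\triangleright ab$. Theorem 1 gives $k(2)\le5$.

Let $\kappa_0=2$ and $\kappa_d=2(3^{d+1}+6)\kappa_{d-1}^2$. Since $3^{d+1}+6\le4^{d+1}$ for $d\ge1$,
$$\log_2\kappa_d+2d+7\le2\big(\log_2\kappa_{d-1}+2(d-1)+7\big).$$
Hence $\kappa_d\le2^{2^{d+3}}$, and it suffices to prove the following.

**Claim.** *If $Y\subseteq X$ and $\delta(Y)>d$, then some $W\subseteq Y$ with $|W|\le\kappa_d$ has $\delta(W)>d$.*

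This is clear for $d=0$. Let $d\ge1$, and write $\kappa=\kappa_{d-1}$ and $f=3^{d+1}+6$. Call a set **heavy** if its depth is at least $d$. By induction, each heavy set has a heavy subset with at most $\kappa$ elements. Since $f\le\kappa_d$, we may assume that
$$\text{every subset of }Y\text{ with at most }f\text{ elements has depth at most }d. \tag{3}$$

In Steps 1–5, fix distinct $r,s\in Y$. Interaction always means interaction in $Y$. Let $Y_r$ consist of $r$ and the alternatives that interact with it, and define $Y_s$ likewise. For distinct $x,y\in Y$, there is a **link** $x\to y$ if one of the following holds:

- (i) $y\triangleright xr$;
- (ii) $x\triangleright ys$;
- (iii) $xy\triangleright rs$;
- (iv) $y\in Y_r$ or $x\in Y_s$.

Write $x\succeq y$ if $x=y$ or there is a path of links from $x$ to $y$. Note that $s\succeq y\succeq r$ for all $y\in Y$.

**Step 1.** If $x$ and $y$ interact, there is a path of at most two links from $x$ to $y$.

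We may assume $y\notin Y_r$ and $x\notin Y_s$. Then neither $x$ nor $y$ is $r$ or $s$. Inserting $r$ if it is not already in the affected pair, we get $xy\triangleright ar$ for some $a\in Y$. If $a=s$, this is a link. Otherwise insert $s$, to get $xy\triangleright rs$ or $xy\triangleright as$. The first is a link. In the second case $x\triangleright as$ and $y\triangleright ar$, so $x\to a\to y$.

With Lemma 2, this gives:
$$\text{if }r\in S\subset Y,\ s\notin S,\text{ and no link leaves }S,\text{ then }\{S,Y\setminus S\}\text{ is admissible.} \tag{4}$$

**Step 2.** Every shortest path $x_0\to\dots\to x_m$ has $m\le3^{d+1}+1$.

There is no link $x_j\to x_l$ with $l-j\ge2$. By Step 1, $x_j$ and $x_l$ do not interact when $l-j\ge3$. The *inner* vertices $x_2,\dots,x_{m-2}$ lie outside $Y_r\cup Y_s$, since otherwise (iv) would shorten the path. So links between them have types (i)–(iii).

Take a run $x_g,\dots,x_h$ of consecutive inner vertices and an admissible partition of this run. Suppose $x_i\not\equiv x_{i+1}$, where $g+2\le i\le h-3$. Consider the type of the link $x_i\to x_{i+1}$.

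- *Type (i).* For $g\le j\le i-2$, insert $x_j$ into $x_{i+1}\triangleright x_ir$. There is no link $x_j\to x_{i+1}$, and these two do not interact. So $x_{i+1}\triangleright x_ix_j$, and (P1) gives $x_j\equiv x_{i+1}$. Thus $x_g,\dots,x_{i-2}$ share a block.
- *Type (ii).* For $i+3\le l\le h$, inserting $x_l$ into $x_i\triangleright x_{i+1}s$ similarly gives $x_i\triangleright x_{i+1}x_l$. Thus $x_{i+3},\dots,x_h$ share a block.
- *Type (iii).* Let $T=\{x_i,x_{i+1}\}$, so that $T\triangleright rs$. Inserting $x_g$ gives $T\triangleright x_gs$, because $x_g$ neither links to nor interacts with $x_{i+1}$. Inserting $x_h$ then gives $T\triangleright x_gx_h$, because $x_i$ neither links to nor interacts with $x_h$. This contradicts (P2).

Now consider a run of $3n+2$ inner vertices, where $n\ge1$, numbered from $1$. In any admissible partition of it, either the vertices in positions $n+2,\dots,2n+1$ share a block, or the analysis above applies at a position $i$ with $n+2\le i\le2n$. In both cases some block contains a run of $n$ vertices.

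By induction on $j\ge0$, a run of $3^{j+1}-1$ inner vertices has depth greater than $j$. By (3), $m-3\le3^{d+1}-2$, as required.

**Step 3.** Whenever $x\succeq y$, there is a set $Z(x,y)\subseteq Y$ of at most $f$ elements, containing $x$ and $y$, with the following property. If $Z(x,y)\cup\{r,s\}\subseteq W\subseteq Y$, and $\{S,W\setminus S\}$ is admissible with $r\in S$ and $s\notin S$, then $x\in S$ implies $y\in S$.

Take the vertices of a shortest path from $x$ to $y$. Only its first and last links can have type (iv). For each of these that relies on an interaction with $r$ or $s$, add a pair witnessing that interaction. The resulting set has at most $(3^{d+1}+2)+4=f$ elements. By (P1) and (P2) in $W$, no link of the path leaves $S$.

**Step 4.** A distinguished partition of $Y$.

Let $D=\{r,s\}\cup\{t\in Y:t\triangleright rs\}$. Each $t\in D$ is $\succeq$-comparable with each $y\in Y$. This is clear if $t=y$ or if either is $r$ or $s$. Otherwise, inserting $y$ into $t\triangleright rs$ gives a link between them.

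Put ${\downarrow}t=\{y:t\succeq y\}$ and ${\uparrow}t=\{y:y\succeq t\}$. The set ${\downarrow}s=Y$ is heavy. Assume for this step that ${\downarrow}r$ is not. Let $t$ be a $\succeq$-greatest member of $D$ with ${\downarrow}t$ not heavy, and let $t'$ be a $\succeq$-least member of $D$ with ${\downarrow}t'$ heavy.

The sets ${\downarrow}t$ and ${\uparrow}t'$ are disjoint, since otherwise ${\downarrow}t'\subseteq{\downarrow}t$. Together they contain $D$, and we have $Y_r\subseteq{\downarrow}t$ and $Y_s\subseteq{\uparrow}t'$. Let $M$ be the rest of $Y$. It is a union of indifference classes of $\succeq$. We show that ${\downarrow}t$, ${\uparrow}t'$ and the classes in $M$ form an admissible partition of $Y$.

First let $x\in M$ and $x\triangleright ab$, with $a,b\in Y$. The alternative $x$ does not affect $rs$ and does not interact with $r$ or $s$. Inserting $r$ if necessary, and relabeling $a$ and $b$, we get $x\triangleright ar$. Then $a\ne s$, and inserting $s$ gives $x\triangleright as$. So $a\to x\to a$. This proves (P1) for $x\in M$.

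The same argument shows that a link of type (i) or (ii) within $M$ stays inside a class, because $r,s\notin M$. Types (iii) and (iv) cannot occur within $M$. Also, no link leaves ${\downarrow}t$ or enters ${\uparrow}t'$.

Hence (4) applies to the union of ${\downarrow}t$ with any collection of classes in $M$. These sets separate any two blocks, which gives (P2). The sets ${\downarrow}t$ and ${\downarrow}t\cup M$ give (P1) for $x\in{\downarrow}t$ and $x\in{\uparrow}t'$, respectively.

Since $\delta(Y)>d$, this partition has a heavy block. That block is either ${\uparrow}t'$ or a class in $M$.

**Step 5.** There is $W_{rs}\subseteq Y$, containing $r$ and $s$ and with at most $2+2\kappa f$ elements, with the following property. If $W_{rs}\subseteq W\subseteq Y$, every admissible partition of $W$ that separates $r$ from $s$ has a heavy block.

In such a partition, let $B_r$ and $B_s$ be the blocks of $r$ and $s$. Step 3 applies to every union $S$ of blocks that includes $B_r$ and excludes $B_s$. By Step 4, one of the following cases occurs. In each, $W_{rs}$ consists of $r$, $s$ and the listed sets, and heavy subsets are chosen with at most $\kappa$ elements.

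*Case 1: ${\downarrow}r$ is heavy.* Choose a heavy $H\subseteq{\downarrow}r$, and use $Z(r,h)$ for $h\in H$. Taking $S=B_r$ gives $H\subseteq B_r$.

*Case 2: a class in $M$ is heavy.* Choose a heavy subset $H=\{h_1,\dots,h_q\}$ of it, and use $Z(h_1,h_2),\dots,Z(h_q,h_1)$. Each union $S$ contains all of $H$ or none of it. These unions separate any two blocks, so $H$ lies in one block.

*Case 3: ${\uparrow}t'$ is heavy.* Choose heavy sets $H\subseteq{\downarrow}t'$ and $H'\subseteq{\uparrow}t'$. Use $Z(t',h)$ for $h\in H$ and $Z(h',t')$ for $h'\in H'$. Since $t'\in D$, (P1) gives $t'\in B_r\cup B_s$. If $t'\in B_r$, taking $S=B_r$ gives $H\subseteq B_r$. If $t'\in B_s$, taking $S=W\setminus B_s$ gives $H'\subseteq B_s$.

**Step 6.** Conclusion.

Choose a heavy $H_0\subseteq Y$ with $|H_0|\le\kappa$. It has at least two elements. Fix $r\in H_0$, and let
$$W=\bigcup_{s\in H_0\setminus\{r\}}W_{rs}.$$
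An admissible partition of $W$ either keeps $H_0$ in one block or separates $r$ from some $s\in H_0$. Either way it has a heavy block, so $\delta(W)>d$. Finally,
$$|W|\le(\kappa-1)(2+2\kappa f)\le2\kappa^2f=\kappa_d.$$
This proves the Claim. ∎

### A.6 Proof of Proposition 3

The nest structures of NSC representations are exactly the admissible partitions of $X$ into cliques. We use the notation of A.2.

In Case 1, the nest of an active $x$ excludes $z(x)$. It therefore contains $S_x$ by (P1) and $J_x$ by (P2). Since $C_x$ is a maximal clique, the nest equals $C_x$.

In Case 2, all members of $U$ are active, and every active $y\ne x$ has a joint effect with the fixed $x\in U$. So all active alternatives share a nest. By (P1) this nest meets every pair in $L\times R$, so it contains $L$ or $R$. Being a clique, it equals $L\cup U$ or $R\cup U$. An active member of $L\cup R$ determines which. If there is none, Step 8 shows that both occur. ∎

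### A.7 Proof of Proposition 4

Let $x,a$ lie in one child of a nest and $b$ in another, and let $v$ be the value function used at that nest. Then
$$\Delta_x\ell_{ab}(\{a,b\})=\log\frac{v(\{a,x\})\,p(a,\{a,x\})}{v(\{a\})}.$$
Here $p(a,\{a,x\})$ depends only on values used at lower nests. Given the other parameters, the expression vanishes for just one value of $v(\{a,x\})$. There are finitely many triples, so the first assertion follows.

The children of a nest form an admissible partition of it, by the proof of Proposition 1. Suppose another admissible partition separates two members $x,a$ of one child, and take $b$ in another child. Since $x\triangleright ab$ and $a\triangleright xb$, (P1) gives $x\equiv b\equiv a$, a contradiction.

So every admissible partition of the nest is obtained by merging children. The depth of the nest is therefore one more than the largest depth of a child, and induction completes the proof. ∎
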